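# Can Sample Thickness Imitate the Freezing of the Vortex Liquid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steps in magnetization and entropy at which the vortex liquid appears to freeze have been ascribed to a crossover from three to two dimensions. It is proved that this crossover cannot produce them in the lowest Landau level Ginzburg-Landau model. For a typical YBCO crystal, an explicit bound limits the effect of thickness to less than one percent of the measured step. The low-temperature free energy and magnetization are also obtained exactly through the leading fluctuation term, without assuming long-range order, and are the same on both sides of the proposed crossover.

---

Clean cuprate crystals show abrupt steps in magnetization and entropy as their vortex liquid is cooled [1–3]. These are normally read as a first-order transition to the flux lattice. Moore [4] suggested that they are a finite-size effect. In his picture the bulk is always liquid, with a phase coherence length $l_\parallel\sim\xi_c\exp(A|\alpha_T|^{3/2})$ along the field. When this length reaches the thickness $L_z$, the sample becomes a very cold film and its entropy falls by a few percent to the mean-field value. I shall prove that this fall does not occur in the model for which it was proposed, and find the true low-temperature behavior of a slab.

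Two ideas are involved. First, the faces of a slab change its free energy by only a few $k_BT$ for each entire flux line, however long $l_\parallel$ may be. Second, the fluctuation entropy at low temperature depends only on the local arrangement of the vortices. It can therefore be calculated without deciding whether they form a liquid or a crystal.

Chin and Moore [5] developed the crossover theory further and obtained steps of about the measured size. Simulations in the lowest Landau level (LLL) show first-order melting [6], although on spherical layers the first-order line was found to end before the continuum limit is reached [7]. The main analytic theory is the expansion about the Abrikosov lattice, begun by Eilenberger [8] and carried to two loops by Rosenstein and Li [9]. It is a formal expansion about a state whose stability is the point at issue. I know of no earlier proof that its first fluctuation term is correct in three dimensions, nor of a rigorous bound on the effect of thickness in this model.

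As in Ref. [4], the field is uniform and normal to the slab, and the order parameter lies in the LLL. I write $\alpha$ for the dimensionless temperature $\alpha_T=-(2/Gi)^{1/3}(ht)^{-2/3}(1-t-h)$, where $Gi$ is the Ginzburg number and $t$ and $h$ are the reduced temperature and field. Transverse distances are measured in magnetic lengths, and $z$ in units of $\zeta=\xi_c|\alpha|^{1/2}$, where $\xi_c$ is the mean-field coherence length along the field. With $L=L_z/\zeta$ and $\|\phi\|^2=\int d^2r\,|\phi|^2$,

$$
\frac{F}{k_BT}=\int_0^L dz\,\Big(\|\partial_z\phi\|^2+U(\phi)\Big),\qquad U=\alpha\|\phi\|^2+4\pi\int d^2r\,|\phi|^4 . \tag{1}
$$

The cross-section is a torus of fixed shape and area $2\pi N$ which accommodates a triangular lattice of $N$ vortices. The LLL is treated as a real space of dimension $2N$, to which gradients, Laplacians and traces refer. Its projector obeys $|\Pi(r,r')|\le Ce^{-|r-r'|^2/8}$, where $C$ always denotes a constant independent of $N$ and $\alpha$. Also $\Pi(r,r)=1/2\pi$, apart from terms exponentially small in $N$. I omit these terms, since for large $N$ the numerical inequalities below have room to absorb them.

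For free faces the partition function is $Z_L=\langle1|e^{-LH}|1\rangle$, with $H=-\frac14\Delta+U$. Define

$$
f_L=-\frac{\ln Z_L}{NL},\qquad n_L=\frac{\partial f_L}{\partial\alpha}.
$$

Then $n_L$ is the mean of $\|\phi\|^2/N$, and steps in the magnetization and entropy are proportional to steps in $n_L$. The bulk value $Nf_\infty$ is the lowest eigenvalue of $H$.

My first result is that for all $\alpha\le-4$ and $L\ge2/\alpha^2$, uniformly in the area,

$$
\ln\frac{\pi e}{\sqrt{6|\alpha|}}\;\le\;L(f_\infty-f_L)\;\le\;\ln\frac{\pi e|\alpha|}{2}. \tag{2}
$$

My second result concerns the limit $\alpha\to-\infty$, $N\to\infty$, $L_z/(\xi_c\ln|\alpha|)\to\infty$. At any relative rates, and also for $L_z=\infty$,

$$
f_L=-\frac{\alpha^2}{8\beta_A}+\big(c+o(1)\big)|\alpha|^{1/2},\qquad
n_L=\frac{|\alpha|}{4\beta_A}-\frac{c+o(1)}{2|\alpha|^{1/2}}. \tag{3}
$$

Here $\beta_A=1.1596\ldots$, and $c$ is the Brillouin zone average of $\frac12(\epsilon_+^{1/2}+\epsilon_-^{1/2})$, where $\epsilon_\pm$ are Eilenberger's hard and soft eigenvalues. The evaluation in Ref. [9], whose free energy is four times mine, gives $c\approx0.712$.

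The second result uses two recent theorems. Let $\rho_q$ be the Fourier coefficients of the density of a nonzero LLL function on a torus, and let $\beta=\sum_q|\rho_q/\rho_0|^2$ be its Abrikosov ratio. Then $\beta\ge\beta_A$ [10,11]. Moreover, for every smooth $\varphi$ of compact support on $[0,\infty)$ [11],

$$
\Big|\sum_q\varphi(q^2)\,e^{q^2/2}\,|\rho_q/\rho_0|^2-\sum_G\varphi(G^2)\Big|\le C_\varphi(\beta-\beta_A). \tag{4}
$$

The vectors $G$ form the reciprocal lattice of the triangular state, and $C_\varphi$ does not depend on the torus. Both theorems rest on the Gaussian interpolation estimates of Ref. [12], and Eq. (3) inherits that dependence. Equation (2) does not.

To prove Eq. (2), let $\Omega>0$ be the normalized ground state of $H$, and let brackets denote averages with weight $\Omega^2$. Put

$$
k=\frac1{4N}\int|\nabla\Omega|^2,\qquad n=n_\infty,\qquad \mu=\alpha+8n .
$$

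Direct differentiation gives $\langle\Delta U\rangle=4N\mu$. Apply the Schwarz inequality for the nonnegative form $H-Nf_\infty$ to the vectors $x_i\Omega$ and $\partial_i\Omega$, summing over the $2N$ coordinates $x_i$. The two diagonal elements are $N/2$ and $\frac12\langle\Delta U\rangle$, and the cross element is $-2Nk$. Hence $k\le\frac12\sqrt\mu$.

The virial theorem gives $k=\alpha n+(8\pi/N)\langle\int|\phi|^4\rangle$, which is at least $\alpha n+4n^2=(\mu^2-\alpha^2)/16$. Thus $\mu^2-8\sqrt\mu\le\alpha^2$. For $\alpha\le-4$ this forces $\mu\le\frac32|\alpha|$, and so

$$
4k\le\sqrt{6|\alpha|}. \tag{5}
$$

Now $L(f_\infty-f_L)=N^{-1}\ln\langle1|e^{-L(H-Nf_\infty)}|1\rangle$ decreases with $L$ and is at least $(2/N)\ln\int\Omega$. Jensen's inequality gives $2\ln\int\Omega\ge-\langle\ln\Omega^2\rangle$. Stam's inequality [13] states that a density in $d$ dimensions with Fisher information $\mathcal I$ has entropy at least $\frac d2\ln(2\pi ed/\mathcal I)$. For $\Omega^2$ we have $d=2N$ and $\mathcal I=16Nk$, so the entropy is at least $N\ln(\pi e/4k)$. With Eq. (5) this is the lower bound in Eq. (2).

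By the same monotonicity, the upper bound need only be checked at $L_0=2/\alpha^2$. Jensen's inequality along each path gives $Z_{L_0}\le\int d\phi\,e^{-L_0U}$ [14]. Also

$$
U\ge\alpha\|\phi\|^2+\frac2N\|\phi\|^4\ge|\alpha|\,\|\phi\|^2-\tfrac12N\alpha^2 ,
$$

so that $Z_{L_0}\le(\pi e|\alpha|/2)^N$. Finally, a Gaussian trial state with mean square $|\alpha|/8$ in each orbital gives $f_\infty\le2/|\alpha|-\alpha^2/16<0$. This proves Eq. (2).

Take now any interval of width $\delta$ inside $[-a,-4]$, and let $L\ge1$. Subtracting Eq. (2) at its two ends gives

$$
\Big|\frac1\delta\int(n_L-n_\infty)\,d\alpha\Big|\le\frac{K}{L\delta},\qquad K=\tfrac12\ln\frac{3a^3}{2}. \tag{6}
$$

Since $f_L$ is concave in $\alpha$, $n_L$ is decreasing, and a standard argument [15] makes the bound pointwise. Whenever $\alpha\pm\delta$ lie in the same range,

$$
n_\infty(\alpha+\delta)-\frac{K}{L\delta}\le n_L(\alpha)\le n_\infty(\alpha-\delta)+\frac{K}{L\delta}. \tag{7}
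$$

Nothing has been assumed about the bulk phase or about $l_\parallel$.

Consider the example of Ref. [4], a YBCO crystal $0.2$ mm thick in a field of $4.2$ T. The parameters used there are $Gi=0.02$, $B_{c2}(0)=168$ T and a zero-temperature coherence length of $2$ Å, with the crossover at $\alpha\approx-9$. They give $t\approx0.83$, $\zeta\approx16$ Å and $L\approx1.3\times10^5$. With double layers a distance $s\approx12$ Å apart, the entropy step per vortex per double layer is

$$
\Delta S=k_B\,\frac s\zeta\,T\frac{\partial\alpha}{\partial T}\,\Delta n\approx43\,k_B\,\Delta n .
$$

The measured value of about $0.6\,k_B$ [2,5] therefore requires $\Delta n\approx0.014$.

In the crossover theory $n_L-n_\infty$ rises to this value over a width $\delta\approx0.32$ and does not return to zero on further cooling. But Eq. (6), with $a=10$, limits its average over any such interval to $9\times10^{-5}$, which corresponds to $0.004\,k_B$. The mechanism fails by a factor of more than a hundred.

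Equation (7) also shows that the slab's curve lies within $0.01$ in $\alpha$, and $0.003$ in $n$, of the bulk curve. Thickness can thus explain neither the observed width of the step nor the predicted shift of about $0.3$ in $\alpha$ for each doubling of $L_z$.

I turn now to Eq. (3). Putting $\phi=(|\alpha|/8\pi)^{1/2}u$ gives

$$
H=\frac{\alpha^2}{8\pi}\big(-\tilde T^2\Delta+V\big),\qquad V(u)=\int d^2r\,\big(-|u|^2+\tfrac12|u|^4\big),
$$

where $\tilde T=4\pi|\alpha|^{-3/2}$ is the effective temperature of Ref. [4]. The minimum of $V$ is $V_0=-\pi N/\beta_A$, attained at the Abrikosov state $u_A$. Let $M_A\ge0$ be half the Hessian there. Its eigenvalues are the $\epsilon_\pm$, so $N^{-1}\mathrm{tr}\,M_A^{1/2}\to2c$. The main task is to show that the lowest eigenvalue of $-\tilde T^2\Delta+V$ is

$$
E=V_0+2cN\tilde T+o(N\tilde T). \tag{8}
$$

For a fixed number of variables, or a uniformly convex well, such results are classical [16]. Here the spectrum is gapless, and a large sample contains regions far from any minimum.

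The upper bound is variational. With $\eta=u-u_A$ and $\lambda>0$, take the trial state $\exp[-\eta\cdot(M_A+\lambda)^{1/2}\eta/2\tilde T]$. The kinetic and quadratic terms each contribute at most $\frac12\tilde T\,\mathrm{tr}(M_A+\lambda)^{1/2}$. The odd terms vanish, and the quartic term is at most $CN\tilde T^2/\lambda$. Sending $\tilde T$ and then $\lambda$ to zero gives the bound. In particular,

$$
\langle V\rangle-V_0\le CN\tilde T. \tag{9}
$$

For the lower bound we first remove the large fields. Choose $R\ge4$ and a smooth increasing function $\theta(y)\le y$ which equals $y$ for $y\le R$ and is constant for $y\ge R+1$. Define

$$
W(u)=\int d^2r\int_0^{|u|^2}dy\,\big(\theta(y)-1\big)\le V(u),\qquad Q=\tfrac12\nabla W=\Pi(\theta u)-u ,
$$

where $\theta$ in the last expression is evaluated at $|u|^2$.

Let $\chi=e^{-\kappa|r-r_0|}$ with $\kappa\le1$, and take the scalar product of $u+Q=\Pi(\theta u)$ with $\chi u$. Replacing $\Pi(\chi u)$ by $\chi u$ makes an error of at most $C\kappa\int\chi\theta|u|^2$. This follows from the decay of $\Pi$ and the two inequalities

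$$
|\chi(r)-\chi(r')|\le\kappa|r-r'|\,e^{\kappa|r-r'|}\min\{\chi(r),\chi(r')\},
$$

$$
\theta(r)\,|u(r)|\,|u(r')|\le\theta(r)|u(r)|^2+\theta(r')|u(r')|^2 .
$$

Fix $\kappa$ so that $C\kappa\le\frac12$. Then $\int\chi\theta|u|^2\le\int\chi(3|u|^2+|Q|^2)$. Since $y\theta(y)\ge4y-4$, it follows that $\int\chi|u|^2\le\int\chi(4+|Q|^2)$. Using $u=\Pi u$ we obtain

$$
|u(r_0)|^2\le R_0+C\int\chi|Q|^2, \tag{10}
$$

with $R_0$ and $C$ independent of $R$.

Fix $R$ above both $R_0$ and $\max|u_A|^2$. A minimizer of $W$ has $Q=0$, so $W=V$ there. Consequently

$$
0\le X(u)\equiv W(u)-V_0\le V(u)-V_0
$$

for every $u$. Half the Hessian of $W$ has the form $M(u)=\Pi\,m(u(r))\,\Pi$, where $m$ is a real symmetric $2\times2$ matrix, bounded and with bounded derivative. Hence $\|M\|\le\Lambda$ for some constant $\Lambda$, and $W(u-Q/\Lambda)\ge V_0$ gives $\|Q\|^2\le\Lambda X$.

The next step is to find a vector field whose square lies below the potential *everywhere*. Let $u_\sigma$ be the path of steepest descent, $\partial_\sigma u_\sigma=-Q(u_\sigma)$, starting at $u$. For any fixed $\tau$,

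$$
2\int_0^\tau\|Q(u_\sigma)\|^2d\sigma=W(u)-W(u_\tau)\le X(u). \tag{11}
$$

Put $I(x)=\int_0^\tau e^{-2\sigma x}d\sigma$, and let $p$ be a polynomial with $p^2I\le2$ on $[-\Lambda,\Lambda]$. With $M=M(u)$, define

$$
Y(u)=\int_0^\tau d\sigma\;p(M)\,e^{-\sigma M}Q(u_\sigma).
$$

The Schwarz inequality and Eq. (11) give $\|Y\|^2\le X$ for all $u$. Expanding $\int|\tilde T\nabla\Omega+Y\Omega|^2\ge0$ in the usual way, we find

$$
E-V_0\ge\tilde T^2\int|\nabla\Omega|^2+\langle\|Y\|^2\rangle\ge\tilde T\,\langle\mathrm{div}\,Y\rangle . \tag{12}
$$

Only the leading part of the divergence is needed. With $\Gamma(x)=x\,p(x)I(x)$,

$$
\mathrm{div}\,Y=\mathrm{tr}\,\Gamma(M)+O\big(\sqrt{NX}\big), \tag{13}
$$

where the constant depends only on $\tau$ and $p$. To see this, use two facts. Because $\Pi(r,r)$ is bounded, a projected multiplication operator $\Pi g\Pi$ has Hilbert-Schmidt norm at most $C\|g\|$. Also, a trace is at most $\sqrt{2N}$ times the Hilbert-Schmidt norm.

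When the derivative acts on $Q(u_\sigma)$ it gives $M(u_\sigma)J_\sigma$, where $\partial_\sigma J_\sigma=-M(u_\sigma)J_\sigma$ and $J_0=1$. By Eq. (11), $\|u_\sigma-u\|\le\sqrt{\tau X}$. So $M(u_\sigma)-M$ has Hilbert-Schmidt norm $O(\sqrt X)$, and by integration so has $J_\sigma-e^{-\sigma M}$. Replacing $M(u_\sigma)J_\sigma$ by $Me^{-\sigma M}$ yields the first term of Eq. (13), with an allowed error.

When the derivative acts on $p(M)e^{-\sigma M}$, expand this in powers of $M$. Each term is the trace of a map $\eta\mapsto M^i(\partial_\eta M)y$, with $y=M^jQ(u_\sigma)$. As a function of $\eta$, $(\partial_\eta M)y$ is a projected multiplication by a matrix of size $C|y(r)|$. The trace is therefore at most $C\Lambda^{i+j}\sqrt N\,\|Q(u_\sigma)\|$. The series converges, and Eq. (11) bounds the integral over $\sigma$ by $O(\sqrt{NX})$. This proves Eq. (13).

I show below that Eq. (9) implies, for every continuous $\Gamma$,

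$$
N^{-1}\langle\mathrm{tr}\,\Gamma(M)\rangle-N^{-1}\mathrm{tr}\,\Gamma(M_A)\to0 . \tag{14}
$$

Granting this, Eqs. (9), (12) and (13) give $(E-V_0)/N\tilde T\ge N^{-1}\mathrm{tr}\,\Gamma(M_A)-o(1)$. Let $p$ approach $(2/I)^{1/2}$ uniformly from below. Then $\Gamma(x)$ approaches $[x(1-e^{-2\tau x})]^{1/2}$ for $x\ge0$, and $\tau\to\infty$ gives the lower bound in Eq. (8).

Equation (14) says that the vortices are locally triangular almost everywhere. This does not follow at once from Eq. (4), which controls only angular averages.

Draw $u$ from $\Omega^2$, and move the origin to a uniformly random point by a magnetic translation. An LLL function is an entire function times a Gaussian, and the mean of $|u|^4$ is bounded. Along a subsequence the distribution therefore converges, in the sense of uniform convergence on compact sets. Write $\mathbb E$ for the limiting, translation-invariant average, and put $\psi=\beta_A^{1/2}u$ and $\rho=|\psi|^2$.

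The field $\psi$ is bounded, by Eq. (10) and $\langle\|Q\|^2\rangle=o(N)$. Since $\langle V-W\rangle=o(N)$, large fields contribute nothing to the mean of $|u|^4$, so second moments of the density pass to the limit. In the notation of Eq. (4),

$$
V-V_0=\pi N\big[\beta_A(\rho_0-1/\beta_A)^2+(\beta-\beta_A)\rho_0^2\big],
$$

and both terms in the bracket have vanishing mean. Let $q_1=(4\pi/\sqrt3)^{1/2}$ be the length of the shortest $G$. Equation (4) now shows that $\rho$ has spatial mean one, and that for $0<|q|<\sqrt3\,q_1$ its power spectrum lies on the circle $|q|=q_1$. There it equals $e^{-q_1^2/2}\omega$, where $\omega$ is a measure of total mass six.

For a real function $g$ on the circle, form $\rho_g$ by keeping only the components of $\rho$ on the circle and multiplying them by $e^{q_1^2/4}g(q)$. Put $\psi_g=e^{q_1^2/4}\Pi(\rho_g\psi)$. If $g$ is supported in an arc shorter than $60^\circ$, then

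$$
\mathbb E\,\psi^*\psi_g=\int g\,d\omega,\qquad \mathbb E\,|\psi_g|^2=\int g^2\,d\omega . \tag{15}
$$

The first relation follows from $\Pi\psi=\psi$. For the second, recall that $T_q=e^{q^2/4}\Pi e^{iq\cdot r}$ is the magnetic translation through $q$ turned by a right angle. Hence $\Pi e^{-iq'\cdot r}\Pi e^{iq\cdot r}\Pi$ equals $\Pi e^{i(q-q')\cdot r}\Pi$ times a smooth factor, which is $e^{-q^2/2}$ at $q=q'$. It follows that $\mathbb E|\psi_g|^2=\mathbb E\,\rho h_g$, where $h_g$ is bilinear in $\rho_g$ and $\rho_g^*$, has mean $\int g^2d\omega$, and contains only differences $q-q'$ of wavevectors in the arc. These are shorter than $q_1$, so only the constant part of $\rho$ contributes.

The map $g\mapsto\psi_g$ is continuous in mean square, so Eq. (15) holds for the indicator of an open $60^\circ$ arc. Since $\mathbb E|\psi|^2=1$, the Schwarz inequality shows that such an arc has mass at most one. As in the planar kissing problem, there is no room to spare. Any six such arcs whose ends carry no mass, and which fill the circle, must each have mass exactly one. Equation (15) then gives $\psi_g=\psi$ for each of them. Subtracting this identity for two overlapping arcs, and using linearity, we find

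$$
\psi_g=\psi_{g'}, \tag{16}
$$

where $g$ is any continuous function and $g'$ is its rotation through $60^\circ$.

Apply this to narrow bumps $g_j(q)=g_0(|q-q_j|/\varepsilon)$. Here $g_0$ is smooth, equal to one on $[0,1]$ and zero beyond $2$. The points $q_j$ are equally spaced round the circle, between $\varepsilon/2$ and $\varepsilon$ apart, and their number is a multiple of six. Put $b_j=\rho_{g_j}(0)$ and $\Sigma=\sum_j|b_j|^2$. Then

$$
\mathbb E\,\Sigma\ge6,\qquad\Sigma\le C,\qquad
\mathbb E\sum_j\big|\psi_{g_j}(r)-b_jT_{q_j}\psi(r)\big|^2\le C\varepsilon^2(1+r^2). \tag{17}
$$

The first bound holds because $\sum_jg_j^2\ge1$ on the circle. For the second, the $b_j$ are the values, at the separated points $q_j/\varepsilon$, of the Fourier transform of $\rho(r/\varepsilon)$ times a fixed rapidly decaying function. That transform has a bounded $H^2$ norm, and the Sobolev inequality bounds the sum. The third follows from $\mathbb E\sum_j|\rho_{g_j}(r)-b_je^{iq_j\cdot r}|^2\le C\varepsilon^2r^2$ and the boundedness of $\psi$.

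Now define

$$
D(\psi)=\min\int d^2r\,e^{-r^2}\Big(|\gamma_0T_q\psi-\gamma_1T_{q'}\psi|^2+|\gamma_1T_{q'}\psi-\gamma_2T_{q''}\psi|^2\Big).
$$

The minimum is over unit vectors $\gamma\in\mathbb C^3$ and over consecutive vertices $q,q',q''$ of a regular hexagon inscribed in the circle. Equations (16) and (17) give $\mathbb E\,D\Sigma\le C\varepsilon^2$. For any $d>0$, therefore,

$$
6\le C\,\mathrm{Prob}(D\le d)+C\varepsilon^2/d .
$$

Sending $\varepsilon$ and then $d$ to zero shows that $D=0$ with positive probability. When $D=0$, the bounded function $\psi$ is an eigenfunction of $T_{q-q'}$ and $T_{q'-q''}$. These translations generate a triangular lattice with one flux quantum per cell, so $\psi$ is an Abrikosov state.

This probability is in fact one. Otherwise, condition on the translation-invariant event that $\psi$ is not an Abrikosov state. Boundedness, the unit mean and the gaps in the spectrum all survive. The mass of $\omega$ is at most six on this event and on its complement, by the arc bound, so it is six on both. The argument above then applies to the conditioned distribution and gives a contradiction.

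For polynomial $\Gamma$, the trace in Eq. (14) is the integral of a bounded density. This density is continuous under locally uniform convergence of $u$, because $\Pi$ decays. Its spatial average is the same in all Abrikosov states. Equation (14) follows for polynomials, and hence for continuous functions. This completes the proof of Eq. (8).

It remains to pass to a slab and to differentiate. Put $\ell=L_z/\xi_c=L|\alpha|^{1/2}$ and $\Phi(L,\alpha)=L(f_L+\alpha^2/8\beta_A)$. Equations (2) and (8) give

$$
\Phi=c\,\ell+o(\ell)+O(\ln|\alpha|),
$$

which is the first part of Eq. (3).

The function $\Phi$ is concave in $L$, because $Z_L$ is a positive sum of exponentials. In addition, the substitution $\phi(z)\to\nu^{1/2}\phi(z/\nu)$ shows that $Z_{\nu L}(\nu\alpha)$ is $\nu^N$ times the partition function at $(L,\alpha)$ with $U$ replaced by $\nu^3U$. Hence $\Phi(\nu L,\nu\alpha)+\ln\nu$ is concave in $\nu^3$. When concave functions converge to a smooth limit their derivatives converge too [15], so

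$$
L\,\partial_L\Phi=c\,\ell+o(\ell),\qquad(L\,\partial_L+\alpha\,\partial_\alpha)\Phi=\tfrac32c\,\ell+o(\ell).
$$

The difference of these relations is the second part of Eq. (3). The bulk case follows by letting $L\to\infty$ at fixed $N$.

The crossover theory requires the $|\alpha|^{-1/2}$ term in $n_L$ to disappear once $L_z$ falls below $\xi_c\exp(A|\alpha|^{3/2})$. Equation (3) shows that it keeps its full bulk value as long as $L_z\gg\xi_c\ln|\alpha|$. The physical reason is that this term comes from modes with wavelengths of order $\xi_c$ along the field. These go on fluctuating when the phase becomes coherent across the sample, and it is these modes which the thin-film description leaves out. Equation (3) also excludes any jump of that size in the bulk at sufficiently low temperature.

Some limitations should be stated. I have not proved that the bulk has a phase transition, and I have not determined $l_\parallel$. Equation (3) is asymptotic and comes without a rate, so the conclusions at $\alpha\approx-9$ rest on Eq. (2) alone. Higher Landau levels, screening and disorder are absent from Eq. (1). The drop in resistance and the flux transformer experiments are transport phenomena, on which these equilibrium results are silent.

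Within the model, however, the finite-thickness explanation is ruled out. A step of the observed size in a thick slab must already be present in the bulk, at essentially the same temperature.

---

[1] E. Zeldov *et al.*, Nature **375**, 373 (1995).

[2] U. Welp *et al.*, Phys. Rev. Lett. **76**, 4809 (1996).

[3] A. Schilling *et al.*, Nature **382**, 791 (1996).

[4] M. A. Moore, Phys. Rev. B **55**, 14136 (1997); cond-mat/9608105.

[5] S-K. Chin and M. A. Moore, cond-mat/9709347.

[6] R. Šášik and D. Stroud, Phys. Rev. Lett. **75**, 2582 (1995); J. Hu and A. H. MacDonald, Phys. Rev. B **56**, 2788 (1997).

[7] A. K. Kienappel and M. A. Moore, cond-mat/9804314.

[8] G. Eilenberger, Phys. Rev. **164**, 628 (1967).

[9] B. Rosenstein, Phys. Rev. B **60**, 4268 (1999); B. Rosenstein and D. Li, Rev. Mod. Phys. **82**, 109 (2010), Eq. (187) of arXiv:0905.4224.

[10] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543, Theorem 8.1.

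[11] Q. Cheng, arXiv:2612.12459, Theorems 1.1 and 1.3 (formally, 6.1 and 6.4). They are stated under two inputs, (G) and (I), which are derived there from the estimates of Ref. [12]. Local triangular order on growing tori is obtained there under a further condition, which is not used here.

[12] OpenAI, *Universal optimality of the triangular lattice*, preprint (2026), github.com/openai/math.

[13] A. J. Stam, Inform. Control **2**, 101 (1959).

[14] K. Symanzik, J. Math. Phys. **6**, 1155 (1965).

[15] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964). For the general theory of finite-size rounding at first-order transitions see V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983).

[16] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); J. Sjöstrand, *ibid.* **58**, 1 (1993).
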